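# A SHORT PROOF OF THE NULL LIMIT OF A SPECIFICATION TEST FOR DIFFUSION PROCESSES

Claude

*Autonomous unpublished manuscript*

Chen, Gao and Tang test a parametric diffusion model by an empirical likelihood comparison of transitional densities over a set of bandwidths. We give a short proof of their main theorem, which identifies the null limit of the test statistic as the maximum of a Gaussian vector. At each bandwidth the statistic is reduced to the squared norm of a Hilbert space valued martingale. One summation by parts then verifies the ordinary martingale central limit theorem, and no limit theory for dependent $U$-statistics is needed. The proof covers the full range of bandwidths and parameter estimators. It also shows that the mean and covariance printed in the original theorem need correction.

**1. Introduction.** Suppose that a stationary solution of

$$dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad \sigma^2(\cdot)>0, \tag{1.1}$$

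is recorded at a fixed time spacing, giving data $X_1,\ldots,X_{n+1}$. The question is whether the process belongs to a family

$$dX_t=\mu(X_t;\theta)\,dt+\sigma(X_t;\theta)\,dB_t,\qquad \theta\in\Theta\subset\mathbb R^d. \tag{1.2}$$

Chen, Gao and Tang [5] compare a kernel estimator of the transitional density with a smoothed parametric one by means of the empirical likelihood (EL). Their main result, Theorem 1 of [5], gives the limiting null distribution of the resulting statistic.

The proof in [5] centers the two density estimators separately and expands their distance into six terms. It relies on four lemmas proved in a separate report and on EL expansions adapted from earlier work. Normality comes from a theorem of Gao and King on degenerate $U$-statistics of mixing sequences (reference 25 of [5]), whose hypotheses involve nine families of mixed moments. We know of no later proof.

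The closest related results are those of Aït-Sahalia, Fan and Peng [2] and Aït-Sahalia, Fan and Jiang [1], who obtain null limits for other statistics built on transitional densities. Chen, Peng and Yu [6] study an EL test for Markov processes whose residuals are martingale differences, and again appeal to the theorem of Gao and King. The martingale treatment of integrated squared errors goes back to Hall [8] for independent data. Atchadé and Cattaneo [3] develop martingale approximations for quadratic forms of Markov chains.

We follow Hall in applying the martingale central limit theorem to the off-diagonal part of a quadratic form. We also center each kernel term at its conditional mean, as is usual for conditional density estimators (Fan, Yao and Tong [7]). The laborious step in such an argument is normally the convergence of the conditional variance, which is checked by expanding its second moment over many time indices. Here that step is replaced by the pathwise identity (A.11), whose terms are controlled by three elementary norm bounds. The same bounds dispose of the smoothing bias and the estimated parameter.

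Sections 2 and 3 recall the estimators and the statistic. Section 4 states the results and compares them with [5], and Section 5 concludes. The proofs are in the Appendix.

**2. The hypothesis and kernel estimators.** Write $\pi(x)$ for the stationary density, $p(y|x)$ for the one-step transitional density and $p_\theta(y|x)$ for its counterpart under (1.2). For $z=(x,y)$ put $p(z)=\pi(x)p(y|x)$. Let $\mathcal X$ be the interior of the state interval, $S\subset\mathcal X^2$ a compact set and $S'\subset \mathcal X^2$ a small compact neighborhood of $S$. The null hypothesis is

$$H_0:\ p(y|x)=p_{\theta_0}(y|x)\ \text{ on } S'\ \text{ for some }\theta_0\in\Theta .$$

For a kernel $K$ and a bandwidth $h$, let $K_h=h^{-1}K(\cdot/h)$, $R=\int K^2$ and

$$\kappa_t(z)=K_h(x-X_t)K_h(y-X_{t+1}),\qquad \hat p(z)=n^{-1}\sum_{t=1}^n\kappa_t(z).$$

With $s_r(y)=\sum_{t=1}^nK_h(y-X_t)(y-X_t)^r$, the local linear weights are

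$$w_t(y)=K_h(y-X_t)\frac{s_2(y)-s_1(y)(y-X_t)}{s_0(y)s_2(y)-s_1^2(y)}.$$

They satisfy

$$\sum_{t=1}^nw_t(y)=1,\qquad \sum_{t=1}^nw_t(y)(X_t-y)=0. \tag{2.1}$$

Given an estimator $\tilde\theta$, the smoothed parametric joint density is

$$\tilde p(z)=\frac1{n+1}\sum_{t=1}^{n+1}\sum_{s=1}^{n+1}K_h(x-X_t)\,w_s(y)\,p_{\tilde\theta}(X_s|X_t). \tag{2.2}$$

**3. The test statistic.** Put $T_t(z)=\kappa_t(z)-\tilde p(z)$. The log EL ratio at $z$ is

$$\ell(z)=-2\max\Big\{\sum_{t=1}^n\log(nq_t):\ q_t\ge0,\ \sum_t q_t=1,\ \sum_t q_tT_t(z)=0\Big\}.$$

Suppose that $1+\lambda T_t>0$ for all $t$. The arithmetic–geometric mean inequality gives $\prod_t nq_t(1+\lambda T_t)\le1$ for all feasible weights, so

$$\ell(z)\ge2\sum_{t=1}^n\log\{1+\lambda T_t(z)\}. \tag{3.1}$$

Equality holds if $\lambda$ is a stationary point of the right side, because the weights $q_t=\{n(1+\lambda T_t)\}^{-1}$ are then feasible (Owen [12]). For a weight function $\omega$ and bandwidths $h_1,\ldots,h_J$, the statistic of [5] is

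$$L_n=\max_{1\le k\le J}\frac{N(h_k)-1}{\sqrt2\,h_k},\qquad N(h)=\int\ell(z)\,\omega(z)\,dz .$$

**4. Main results.** We need the following part of the assumptions of [5].

ASSUMPTION 1. The coefficients of (1.1) are continuously differentiable. The sampled process is strictly stationary, with strong mixing coefficients $O(\rho^k)$ for some $\rho\in(0,1)$. The densities $\pi(x)$ and $p(z)$ are twice continuously differentiable, and $p(z)>0$ on $S$.

ASSUMPTION 2. The kernel $K$ is a symmetric Lipschitz density supported on $[-1,1]$, and $\omega$ is a bounded density supported on $S$. The integer $J$ and the ratio $h_k/h_{k+1}=a\in(0,1)$ are fixed, and $h_1$ is a constant multiple of $n^{-\gamma}$ with $1/7<\gamma<1/4$.

ASSUMPTION 3. The first two $\theta$-derivatives of $p_\theta(y|x)$ exist and are bounded for $z\in S'$ and $\theta$ near $\theta_0$. Moreover, $\tilde\theta-\theta_0=o_p\{(nh_1)^{-1/2}\}$.

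Assumptions 1 and 2 are contained in Assumptions 1, 2 and 3(ii) of [5]. The two bandwidth exponents there coincide, since $J$ and $a$ are fixed. The rate for $\tilde\theta$ follows from their Assumption 4.

The derivative bounds come from their Assumption 3(i), which provides an envelope $G$ with $\sup_nE\max_{t\le n}G(X_t,X_{t+1})<\infty$. By ergodicity this maximum increases to the essential supremum of $G$, which is therefore finite. The bounds pass from almost every $z$ to every $z$, because first and second differences in $\theta$ of $p_\theta(y|x)$ are continuous in $z$.

There is one point of interpretation. The null identity and the envelope are written on $S$ in [5], but (2.2) evaluates $p_\theta$ at points up to $h$ away from $S$ in each coordinate. They are used at such points in [5] (see Lemma A.5 there), so we have stated them on $S'$.

Let $K^{(2)}(v,c)=\int K(u)K(v+cu)\,du$ and $\nu(c)=c\{\int K^{(2)}(v,c)^2dv\}^2$, and define

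$$\beta=-\frac1{\sqrt2\,R}\int p(y|x)\,\omega(z)\,dz,\qquad 
\Sigma_J=\frac{\int\omega^2(z)\,dz}{R^4}\,\big(\nu(a^{j-k})\big)_{J\times J}. \tag{4.1}$$

THEOREM 1. *Let Assumptions 1–3 and $H_0$ hold. Then*

$$\Big(\frac{N(h_k)-1}{\sqrt2\,h_k}\Big)_{k=1}^J\xrightarrow{d}(Z_1,\ldots,Z_J)\sim N(\beta\mathbf 1_J,\Sigma_J),$$

*and consequently $L_n\xrightarrow{d}\max_kZ_k$.*

This is Theorem 1 of [5] with three corrections to its constants. The printed version is not true as it stands.

1. The printed mean is the positive number $R^{-1}\int p(z)\pi(y)^{-1}\omega(z)\,dz$, whereas $\beta<0$. Subtracting $\tilde p$ amounts to subtracting a conditional expectation, which lowers the variance. Lemma A.7 of [5] discards the cross term between $\hat p$ and $\tilde p$ that causes this. A negative term of the same kind appears in Theorem 1 of [1].
2. The printed covariance has an extra factor 2. That factor belongs to the normalization by $h_k$ instead of $\sqrt2h_k$.
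3. The printed covariance has $c^{-2}\nu(c)$ in place of $\nu(c)$. Since $\nu(c)=\nu(1/c)$, the printed matrix is not symmetric when $J>1$.

These constants do not enter the test itself. Its critical value $l_\alpha^*$ is the upper $\alpha$ quantile of $L_n^*$, the statistic recomputed from a stationary path of (1.2) with parameter $\tilde\theta$. We add the consequence of our proof for this bootstrap. It requires conditions on the resampled processes, which are left implicit in [5] and are not used for Theorem 1.

ASSUMPTION 4. We have $\tilde\theta\to\theta^*$ in probability, with $\theta^*=\theta_0$ under $H_0$. For $\theta$ near $\theta^*$:

(i) the processes (1.2) satisfy Assumption 1 with a common $\rho$, and the derivative bounds of Assumption 3 hold;

(ii) uniformly in $\theta$ and on compact sets, their stationary and one-step densities are bounded in $C^2$ and bounded away from zero, and their two-step densities are bounded;

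(iii) if $\theta_n\to\theta^*$, the estimator computed from a path with parameter $\theta_n$ equals $\theta_n+o_p\{(nh_1)^{-1/2}\}$.

COROLLARY 1. *Under Assumptions 1, 2 and 4, the conditional law of $L_n^*$ converges in probability to that of $\max_kZ_k$, with $\beta$ computed from $p_{\theta^*}$. If $H_0$ and Assumption 3 hold, then $P(L_n\ge l^*_\alpha)\to\alpha$. If instead $\int\{p(y|x)-p_{\theta^*}(y|x)\}^2\omega(z)\,dz>0$, then $P(L_n\ge l_\alpha^*)\to1$.*

**5. Conclusion.** Under the null hypothesis, $N(h)$ is the squared norm of a martingale up to an error $o_p(h)$. Its limiting mean and covariance can therefore be computed from a single transition. The proof also accounts for the bandwidth range. The condition $nh^7\to0$ removes the smoothing bias, while $nh^4\to\infty$ controls the EL expansion and the fluctuation of the conditional covariances.

## APPENDIX

Below, $h$ is any of the $h_k$ and $C$ is a generic constant. Order symbols for functions of $z$ are uniform over $S$, and events of vanishing probability are ignored. We take $n$ so large that $S+[-h,h]^2\subset S'$. Put $Y_t=(X_t,X_{t+1})$ and $\mathcal F_t=\sigma(X_1,\ldots,X_{t+1})$. Fix $0<\epsilon<\min(\gamma,\frac12-2\gamma)$ and let $\eta=n^\epsilon(nh^2)^{-1/2}$. Then

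$$nh^4\to\infty,\qquad nh^7\to0,\qquad \eta=o(h),\qquad \sqrt n\,h^2\eta\to0. \tag{A.1}$$

Apart from textbook inequalities, we use three standard facts.

(F1) For a stationary scalar diffusion, $\pi$ is the normalized speed density and is positive on $\mathcal X$. The $k$-step transitional density is $\phi_k(x,y)\pi(y)$, where the $\phi_k$ are continuous and symmetric and satisfy the Chapman–Kolmogorov equations (Itô and McKean [10], Section 4.11).

(F2) Let $\zeta_t$ be a stationary centered sequence whose maximal correlation between past and future at lag $k$ is at most $\rho^{k-1}$. For $r\ge2$, Rosenthal's inequality holds (Shao [14], Theorem 1.1):
$$E\Big|\sum_{t\le n}\zeta_t\Big|^r\le C_{r,\rho}\{(nE\zeta_1^2)^{r/2}+nE|\zeta_1|^r\}.$$

(F3) Let $D_t$, $t\le n$, be an array of square integrable martingale differences, and put $V=\sum_tE(D_t^2|\mathcal F_{t-1})$. If $V=O_p(b_n^2)$, then $\sum_tD_t=O_p(b_n)$ (Lenglart [11]). If $V$ tends in probability to a constant $v$, and $\sum_tE(D_t^2\mathbf 1\{|D_t|>c\}|\mathcal F_{t-1})\to0$ in probability for every $c>0$, then $\sum_tD_t\xrightarrow{d}N(0,v)$ (Hall and Heyde [9], Corollary 3.1 and the remarks following it).

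The first two lemmas contain everything we need about dependence. The spectral gap in the first is a known feature of reversible chains; see Roberts and Rosenthal [13] and Bradley [4].

LEMMA A.1. *The maximal correlation of $\{Y_t\}$ at lag $k$ is at most $\rho^{k-1}$. In particular, for square integrable $g_t=g_t(Y_t)$ with values in a separable Hilbert space,*

$$E\Big\|\sum_t(g_t-Eg_t)\Big\|^2\le C\sum_tE\|g_t\|^2. \tag{A.2}$$

*Also, $|\phi_k-1|\le C\rho^k$ on each compact subset of $\mathcal X^2$.*

PROOF. By (F1) the transition operator $P$ is self-adjoint on $L^2(\pi)$. For bounded centered $g$ of norm one, strong mixing gives
$$\|P^kg\|^2=\mathrm{Cov}\{g(X_1),g(X_{2k+1})\}=O(\rho^{2k}).$$
Jensen's inequality for the spectral measure of $g$ gives $\|Pg\|^{2k}\le\|P^kg\|^2$. Letting $k\to\infty$ shows that $\|Pg\|\le\rho$, so $P$ has norm at most $\rho$ on centered functions. The Markov property yields the first claim, and (A.2) follows by summing covariances in each coordinate.

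Finally, let $e_x=\phi_1(x,\cdot)-1$. Then $\phi_{k+2}(x,y)-1=\langle e_x,P^ke_y\rangle$ for $k\ge0$. Both $\|e_x\|^2=\phi_2(x,x)-1$ and $\phi_1$ are locally bounded, which gives the last claim. □

LEMMA A.2. (i) *Let $|g_z|\le Ch^{-2}$, $Eg_z^2(Y_1)\le Ch^{-2}$ and $|g_z-g_{z'}|\le Ch^{-3}|z-z'|$ for $z,z'\in S$. Then $n^{-1}\sum_{t\le n}g_z(Y_t)=Eg_z(Y_1)+O_p(\eta)$ uniformly on $S$.*

(ii) *Let $z\in S$ and $|g(u,v)|\le K_h(x-u)K_h(y-v)$, and put $\bar g=\iint g(u,v)\pi(u)\pi(v)\,du\,dv$. Then*
$$E\Big\{n^{-2}\sum_{s,t\le n}g(X_t,X_s)-\bar g\Big\}^2\le C/(nh^2).$$

PROOF. (i) By (F2) the $r$th absolute moment of the centered average is $O\{(nh^2)^{-r/2}\}$. It therefore exceeds $\eta$ in modulus with probability $O(n^{-r\epsilon})$. Take $r>2/\epsilon$ and sum over a $1/n$-net of $S$ with $O(n^2)$ points. Passing to the net costs $O(n^{-1}h^{-3})=o(\eta)$.

(ii) The terms with $s=t$ contribute at most $C/(nh^2)$ to the average. Call the remaining part $I$. Consider $l=2$ or $4$ distinct times with least gap $k$. By Lemma A.1 and the Markov property, the corresponding joint density is $\{1+O(\rho^k)\}\prod_i\pi(u_i)$ on compact sets. For each $k$ there are $O(n^{l-1})$ such tuples.

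Hence $EI=\bar g+O(1/n)$, and the quadruples of distinct times contribute $\bar g^2+O(1/n)$ to $EI^2$. Each of the other $O(n^3)$ quadruples contributes at most $Cn^{-4}h^{-2}\max_{s\ne t}E|g(X_t,X_s)|\le Cn^{-4}h^{-2}$. □

We now introduce the martingale. Let $\psi(z)=\omega(z)/\{R^2p(z)\}$, which is bounded, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\mathbb H=L^2(S,\psi\,dz)$. Put $m(y|u)=\int K_h(y-v)p(v|u)\,dv$ and

$$\xi_t(z)=\frac h{\sqrt n}K_h(x-X_t)\{K_h(y-X_{t+1})-m(y|X_t)\},\qquad M_t=\sum_{s\le t}\xi_s .$$

The Markov property gives $E(\xi_t|\mathcal F_{t-1})=0$. A superscript $k$ will indicate the bandwidth $h_k$, and $\check\xi_1$ will denote $\xi_1$ evaluated at an independent copy of $Y_1$.

LEMMA A.3. *For all $g\in\mathbb H$ and all $u$,*

$$\|\xi_t\|^2\le\frac Cn,\qquad E(\langle g,\xi_t\rangle^2|X_t=u)\le\frac{Ch}n\|g\|^2,\qquad E\langle g,\xi_t\rangle^2\le\frac{Ch^2}n\|g\|^2. \tag{A.3}$$

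*Furthermore,*

$$nE\|\xi_1\|^2=1+\sqrt2\,\beta h+O(h^2),\qquad 
\frac{n^2}{h_jh_k}E\{\langle\xi_1^j,\check\xi_1^j\rangle\langle\xi_1^k,\check\xi_1^k\rangle\}\to(\Sigma_J)_{jk}. \tag{A.4}$$

PROOF. The first bound holds because $\int K_h^2=R/h$ and $\int m(y|u)^2dy\le R/h$. For the other two, let
$$g_h(u,v)=\int K_h(x-u)K_h(y-v)g(z)\psi(z)\,dz.$$
Then $\langle g,\xi_t\rangle$ is $hn^{-1/2}g_h(Y_t)$ minus its conditional mean. The function $g_h$ vanishes outside $S'$, and $p(v|u)$ and $p(u,v)$ are bounded on $S'$. It remains to note that the Young and Cauchy–Schwarz inequalities give $\int g_h^2(u,v)\,dv\le C\|g\|^2/h$ and $\iint g_h^2\le C\|g\|^2$.

By Taylor's formula and the symmetry of $K$,

$$h^2E\kappa_1^2(z)=R^2p(z)+O(h^2). \tag{A.5}$$

Likewise $h^2E\{K_h(x-X_1)m(y|X_1)\}^2=hRp(z)p(y|x)+O(h^2)$. The difference of these two quantities is $nE\xi_1^2(z)$. Integrating it against $\psi$ proves the first part of (A.4).

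For the second part let $\Phi=K_{h_j}*K_{h_k}$. Since $\Phi(v)=h_k^{-1}K^{(2)}(v/h_k,h_j/h_k)$, we have $h_jh_k(\int\Phi^2)^2=\nu(h_j/h_k)$, and this is symmetric in $j$ and $k$. Since $p$ is Lipschitz on $S'$, $m$ is bounded at the relevant points and $\Phi=O(1/h)$,

$$c(z,z'):=\frac{nE\{\xi_1^j(z)\xi_1^k(z')\}}{h_jh_k}=\Phi(x-x')\{\Phi(y-y')p(z)+O(1)\}.$$

The quantity in (A.4) equals $h_jh_k\iint c^2(z,z')\psi(z)\psi(z')\,dz\,dz'$. The part of $c$ containing $O(1)$ has squared $L^2$ norm $O(1/h)=o(h^{-2})$ and can be dropped. After normalization, $\Phi^2(x)\Phi^2(y)$ is an approximate identity on $L^2(\mathbb R^2)$. The limit is therefore $\nu(a^{j-k})\int p^2\psi^2=(\Sigma_J)_{jk}$. □

By (A.3), the orthogonality of martingale differences and Doob's inequality,

$$\max_{t\le n}\|M_t\|=O_p(1),\qquad E\langle g,M_n\rangle^2\le Ch^2\|g\|^2\quad\text{for nonrandom }g. \tag{A.6}$$

LEMMA A.4. *Under $H_0$, $N(h)=\|M_n\|^2+o_p(h)$.*

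PROOF. *Step 1: the smoother.* By Lemma A.2(i), for $r=0,1,2$, the quantity $s_r(y)/(nh^r)$ is within $O_p(\eta)$ of its mean, which is $\pi(y)\int u^rK(u)\,du+O(h)$. Substituting the means in the formula for $w_s$ gives, uniformly in $s$,

$$nw_s(y)=K_h(y-X_s)\{W_y(X_s)+O_p(\eta)\},$$

where $W_y$ is nonrandom and $W_y(v)\pi(v)=1+O(h)$ for $|v-y|\le h$. The same lemma shows that $n^{-1}\sum_tK_h(x-X_t)$ and $\sum_s|w_s(y)|$ are $O_p(1)$.

For a family $f=\{f_z(u,v)\}$, let $|f|_\infty$ be the supremum of $|f_z(u,v)|$ over $z\in S$, $|u-x|\le h$ and $|v-y|\le h$. Define

$$\mathcal Kf(z)=n^{-1}\sum_{s,t\le n}K_h(x-X_t)w_s(y)f_z(X_t,X_s),$$

$$\bar{\mathcal K}f(z)=\iint K_h(x-u)K_h(y-v)W_y(v)f_z(u,v)\pi(u)\pi(v)\,du\,dv .$$

The preceding bounds and Lemma A.2(ii), integrated over $z$, give

$$\sup_S|\mathcal Kf|\le O_p(1)|f|_\infty,\qquad \|\mathcal Kf-\bar{\mathcal K}f\|=O_p(\eta|f|_\infty). \tag{A.7}$$

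The first bound holds for every $f$, and the second for nonrandom $f$.

*Step 2: the numerator.* Take

$$f_z(u,v)=p(v|u)-m(y|u)-(v-y)\,\partial_yp(y|u).$$

Then $|f|_\infty=O(h^2)$ and $\int K_h(y-v)f_z(u,v)\,dv=0$. Since $W_y\pi=1+O(h)$, it follows that $\bar{\mathcal K}f=O(h^3)$.

Let $\bar T=\hat p-\tilde p$ and $\delta=\tilde\theta-\theta_0$, and let $\dot p(u,v)$ be the gradient of $p_\theta(v|u)$ at $\theta_0$. Replacing $n+1$ by $n$ in (2.2) costs $O_p\{(nh)^{-1}\}$. So does replacing $p_{\tilde\theta}(v|u)$ by $p(v|u)+\delta^T\dot p(u,v)$, by (A.7) and Assumption 3. Thus (2.1) yields

$$\bar T=\frac{M_n}{\sqrt n\,h}-\mathcal Kf-\delta^T\mathcal K\dot p+O_p\{(nh)^{-1}\}. \tag{A.8}$$

The first term is $O_p(\eta)$ by Lemma A.2(i). Hence, by (A.7) and (A.1),

$$\sup_S|\bar T|=o_p(h). \tag{A.9}$$

Replacing $\mathcal K$ by $\bar{\mathcal K}$ in (A.8), we obtain $\sqrt n\,h\bar T=M_n-b+e$, where

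$$b=\sqrt n\,h^4\,(h^{-3}\bar{\mathcal K}f)+\sqrt n\,h\,\delta^T\bar{\mathcal K}\dot p,\qquad 
\|e\|=O_p(\sqrt n\,h^3\eta+h^{1/2}\eta+n^{-1/2})=o_p(h).$$

Here $b$ is a linear combination of $d+1$ bounded nonrandom functions. Its coefficients are $o_p(h^{1/2})$, by $nh^7\to0$ and Assumption 3. So $\|b\|^2=o_p(h)$, and (A.6) gives $\langle b,M_n\rangle=o_p(h^{3/2})$. Consequently

$$nh^2\|\bar T\|^2=\|M_n\|^2+o_p(h). \tag{A.10}$$

*Step 3: the likelihood ratio.* Put $\hat V=n^{-1}\sum_tT_t^2=n^{-1}\sum_t\kappa_t^2-\hat p^2+\bar T^2$. By Lemma A.2(i), applied to $\kappa_t$ and $h^2\kappa_t^2$, together with (A.5) and (A.9),

$$h^2\hat V=R^2p(z)+o_p(h),\qquad \varepsilon:=|\bar T|\max_t|T_t|/\hat V=o_p(h).$$

Let $Q=n\bar T^2/\hat V$. If $\bar T=0$, then $\ell=Q=0$. Otherwise consider $F(u)=2\sum_t\log(1+u\bar TT_t/\hat V)$ on $[0,2]$. Since $|\log(1+x)-x+x^2/2|\le|x|^3$ for $|x|\le1/2$,

$$|F(u)-(2u-u^2)Q|\le2\varepsilon u^3Q .$$

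Once $\varepsilon<1/18$, the value $F(1)$ exceeds both $F(0)$ and $F(2)$, so $F$ has an interior maximum. By the equality case of (3.1), this maximum is $\ell$. Thus $|\ell-Q|\le16\varepsilon Q$, and

$$\ell(z)=\frac{nh^2\bar T^2(z)}{R^2p(z)}\{1+o_p(h)\}$$

uniformly on $S$. Integrate against $\omega$ and apply (A.10) and (A.6). □

The next lemma takes the place of the $U$-statistic theorem used in [5].

LEMMA A.5. *Let $\xi_t=\xi^{(n)}(Y_t)$ be martingale differences in a separable Hilbert space, with partial sums $M_t$. Suppose that (A.3) holds, $h\to0$ and $nh^4\to\infty$. Let $\Lambda$ be a bounded self-adjoint operator such that $n^2h^{-2}E\langle\xi_1,\Lambda\check\xi_1\rangle^2\to\tau^2$. Then*

$$h^{-1}\{\langle M_n,\Lambda M_n\rangle-nE\langle\xi_1,\Lambda\xi_1\rangle\}\xrightarrow{d}N(0,2\tau^2).$$

PROOF. With $D_t=\langle M_{t-1},\Lambda\xi_t\rangle$,

$$\langle M_n,\Lambda M_n\rangle=\sum_t\langle\xi_t,\Lambda\xi_t\rangle+2\sum_tD_t .$$

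The first sum has variance $O(1/n)=o(h^2)$ by (A.2). The martingale differences $D_t/h$ obey the predictable bound $C\|M_{t-1}\|/(h\sqrt n)$, whose maximum over $t$ is $o_p(1)$ by (A.6). This gives the Lindeberg condition in (F3). It remains to show that $V=\sum_tE(D_t^2|\mathcal F_{t-1})$ satisfies $V/h^2\to\tau^2/2$ in probability.

Let $\Gamma_t$ be the conditional covariance operator of $\Lambda\xi_t$ given $X_t$, so that $V=\sum_t\langle M_{t-1},\Gamma_tM_{t-1}\rangle$. Set

$$\Gamma=E\Gamma_1,\qquad A_t=\sum_{s\le t}(\Gamma_s-\Gamma),\qquad U_t=(n-t)\Gamma-A_t .$$

By (A.3), $\|\Gamma\|_{\rm op}\le Ch^2/n$, and $\Gamma_t$ has Hilbert–Schmidt norm at most $C/n$. Applying (A.2) in the space of Hilbert–Schmidt operators gives, for all $t\le n$,

$$E\|A_t\|_{\rm op}^2\le C/n=o(h^4),\qquad E\|U_t\|_{\rm op}^2\le Ch^4 .$$

The operator $U_t$ is $\mathcal F_{t-1}$-measurable, and $U_{t-1}-U_t=\Gamma_t$. Therefore

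$$\langle M_t,U_tM_t\rangle-\langle M_{t-1},U_{t-1}M_{t-1}\rangle
=\langle\xi_t,U_t\xi_t\rangle+2\langle U_tM_{t-1},\xi_t\rangle-\langle M_{t-1},\Gamma_tM_{t-1}\rangle .$$

Summing over $t$, with $M_0=0$ and $U_n=-A_n$, we get

$$V=\sum_t(n-t)\langle\xi_t,\Gamma\xi_t\rangle-\sum_t\langle\xi_t,A_t\xi_t\rangle+\langle M_n,A_nM_n\rangle+2\sum_t\langle U_tM_{t-1},\xi_t\rangle. \tag{A.11}$$

The first term has mean $\binom n2E\langle\xi_1,\Lambda\check\xi_1\rangle^2=h^2\{\tau^2/2+o(1)\}$. Its summands are bounded by $Ch^2/n$, so its variance is $O(h^4/n)$ by (A.2).

The second and third terms are $O_p(n^{-1/2})=o_p(h^2)$, by the bounds on $A_t$, $\xi_t$ and $M_n$.

The last sum is a martingale. By (A.3) its conditional variances add up to at most

$$\frac{Ch}n\max_t\|M_t\|^2\sum_t\|U_t\|_{\rm op}^2=O_p(h^5).$$

It is therefore $O_p(h^{5/2})=o_p(h^2)$ by (F3). □

PROOF OF THEOREM 1. Fix $c\in\mathbb R^J$ and let $h=h_1$. The vectors $(\xi_t^1,\ldots,\xi_t^J)\in\mathbb H^J$ satisfy (A.3), because the ratios $h_k/h$ are constant. Let $\Lambda$ multiply the $k$th component by $c_kh/(\sqrt2h_k)$. By (A.4), Lemma A.5 applies with $2\tau^2=c^T\Sigma_Jc$ and gives

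$$\sum_{k=1}^Jc_k\Big\{\frac{\|M_n^k\|^2-1}{\sqrt2\,h_k}-\beta\Big\}\xrightarrow{d}N(0,c^T\Sigma_Jc).$$

By Lemma A.4 we may replace $\|M_n^k\|^2$ by $N(h_k)$. The Cramér–Wold device and the continuity of the maximum finish the proof. □

PROOF OF COROLLARY 1. The constants in Lemmas A.1–A.5 depend on the process only through $\rho$ and the bounds listed in Assumption 4. Also, $\Sigma_J$ does not depend on the process, and $\beta$ is continuous in $\theta$. The proof of Theorem 1 thus applies to paths generated under any nonrandom sequence $\theta_n\to\theta^*$. Every subsequence of $\tilde\theta$ has a further subsequence converging almost surely to $\theta^*$, and the first claim follows. The limit law is continuous, so this claim and Theorem 1 give the asymptotic size.

For the last claim, the first claim gives $l_\alpha^*=O_p(1)$. Step 1 of Lemma A.4 does not use $H_0$. With (2.1), Lemma A.2(i) and the continuity of $p_{\theta^*}$, it shows that, uniformly in probability,

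$$\bar T\to\pi(x)\{p(y|x)-p_{\theta^*}(y|x)\},\qquad h^2\hat V\to R^2p(z).$$

Moreover, $h^2\max_t|T_t|\le C$ with probability tending to one. Take $\lambda=c_0h^2\bar T$ in (3.1), with $c_0>0$ small, and use $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. This gives $\ell\ge c_0nh^2\bar T^2$ on $S$. Hence $L_n\to\infty$ in probability. □
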